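\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vkr}{V_{\mathbf{k},\mathbf{r}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\title{A Triangular Linear System \\ for the Birational Parametrization of Tensor Train Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
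\maketitle

\begin{abstract}
We give a short proof of the theorem of Borovik, Friedman, Ho\c{s}ten and Pfeffer that a product of Grassmannians parametrizes a tensor train variety birationally. We describe the graph of their map by one system of equations. This system is triangular in the entries of the tensor, and in the parameters it decouples and is solved by Cramer's rule.

The argument replaces a recursive factorization algorithm and the induction that verifies it. It treats real and complex points together, and it determines the exact open set of parameters that the theorem requires.
\end{abstract}

\section{Introduction}

The state of a quantum many-body system is a tensor whose size grows exponentially with the number of sites. The \emph{density matrix renormalization group} \cite{White} therefore searches for ground states among \emph{matrix product states}, known in numerical analysis as \emph{tensor trains (TT)} \cite{Oseledets}. Tensor trains of bounded rank form a projective variety. Its degree was recently computed by Rosana and Schmidt \cite{RS}, and its prime ideal by Ho\c{s}ten, Chakrabarty Paul, Schmidt and Skurt \cite{HPSS}.

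Borovik, Friedman, Ho\c{s}ten and Pfeffer \cite{BFHP} computed all critical points of the energy on small TT varieties. Their computations rest on a birational parametrization from a product of Grassmannians \cite[Theorem~6.3]{BFHP}, which we regard as the main theorem of that paper. They construct the inverse map by an algorithm that splits off one core at a time, using a skeleton decomposition defined by a Hermitian pseudoinverse. Induction on the order of the tensor is then used, once for each composition, to show that the two maps are mutually inverse.

In this paper, we prove the theorem without factorizing anything recursively. When a tensor is written as a list in lexicographic order, each step of the parametrization only \emph{appends} entries to the list. So all intermediate results remain visible in the final tensor, and each core can be read off independently of the others.

We fix notation in Section~\ref{sec:TT}. In Section~\ref{sec:birational}, we turn this observation into a triangular system (Lemma~\ref{lem:system}) and deduce the parametrization (Theorem~\ref{thm:param}). The proof uses only linear algebra and the irreducibility of the image of an affine space. Example~\ref{ex:322} shows that the open set of parameters named in \cite{BFHP} has to be made smaller. In Section~\ref{sec:RR}, we check that the smaller set still captures all critical points of a general Hamiltonian.

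\section{Tensor Train Varieties}\label{sec:TT}

In this section, we recall the objects of \cite[Sections~5 and~6]{BFHP}. Fix positive integers $\mathbf k=(k_0,\dots,k_n)$ and $\mathbf r=(r_1,\dots,r_n)$, and put $r_0=r_{n+1}=1$. As in \cite[Remark~6.2]{BFHP}, we assume
\begin{equation}\label{eq:admissible}
r_{i+1}\le r_ik_i \quad\text{and}\quad r_i\le k_ir_{i+1} \qquad\text{for } i=0,\dots,n.
\end{equation}
We order multi-indices lexicographically. Every array thus has a \emph{list} of entries, which for a matrix is read row by row. Reshaping an array does not change its list. The \emph{flattening} $\psi^i$ of a tensor $\psi\in\bigotimes_{i=0}^n\C^{k_i}$ is its list cut into rows of length $k_{i+1}\cdots k_n$.

The $i$-th \emph{core} of a tensor train is an $r_i\times k_i\times r_{i+1}$ array, with slices $A_i^{(j)}\in\C^{r_i\times r_{i+1}}$ for $j=1,\dots,k_i$. We reshape it either as a wide or as a tall matrix:
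\[
A_i=\begin{pmatrix}A_i^{(1)}&\cdots&A_i^{(k_i)}\end{pmatrix}\in\C^{r_i\times k_ir_{i+1}},
\qquad X_i\in\C^{r_ik_i\times r_{i+1}}.
\]
For the last core we use only the wide shape, and write $X_n=A_n\in\C^{r_n\times k_n}$.

\begin{definition}
The \emph{contraction} of $X=(X_0,\dots,X_n)$ is the tensor $\tau(X)$ with entries $A_0^{(j_0)}\cdots A_n^{(j_n)}$. The \emph{TT variety} $\Vkr\subseteq\PP(\bigotimes_{i=0}^n\C^{k_i})$ is the Zariski closure of the set of nonzero contractions. The \emph{TT manifold} $\Vkr^=$ consists of the $\psi\in\Vkr$ with $\rank\psi^i=r_{i+1}$ for all $i<n$.
\end{definition}

The cores range over an affine space, so $\Vkr$ is irreducible. We compute $\tau(X)=T_0$ from right to left, starting with $T_{n+1}=(1)$ and setting
\begin{equation}\label{eq:tails}
T_i=\begin{pmatrix}A_i^{(1)}T_{i+1}&\cdots&A_i^{(k_i)}T_{i+1}\end{pmatrix}\in\C^{r_i\times k_i\cdots k_n}.
\end{equation}
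Equivalently, $T_n=X_n$, and $T_i$ has the same list as $X_iT_{i+1}$ for $i<n$. This is the \emph{decompression} procedure \cite[Algorithm~2]{BFHP}. The rows of the $i$-th flattening of $\tau(X)$ are the vectors $A_0^{(j_0)}\cdots A_i^{(j_i)}T_{i+1}$, which lie in the row span of $T_{i+1}$. Passing to the closure gives
\begin{equation}\label{eq:rank}
\rank\psi^i\le r_{i+1}\qquad\text{for all }\psi\in\Vkr\text{ and } i<n.
\end{equation}

\section{Birational Parametrization from a Triangular System}\label{sec:birational}

We now restrict $\tau$ to the standard chart of
\[
\mathcal Z=\Gr(r_1,r_0k_0)\times\cdots\times\Gr(r_n,r_{n-1}k_{n-1})\times\PP(\C^{r_n\times k_n}).
\]
This chart is the dense open set $\mathcal C\subseteq\mathcal Z$ whose points are given by the column spans of matrices
\begin{equation}\label{eq:chart}
X_i=\begin{pmatrix}\mathrm{Id}_{r_{i+1}}\\ B_i\end{pmatrix},
\qquad B_i\in\C^{(r_ik_i-r_{i+1})\times r_{i+1}},\qquad i=0,\dots,n-1,
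\end{equation}
together with a nonzero matrix $X_n$ up to scaling.

For a tensor $\psi$ and $i<n$, let $R_i(\psi)$ be the first $r_{i+1}$ rows of $\psi^i$, and let $S_i(\psi)$ be the next $r_ik_i-r_{i+1}$ rows. The matrices $B_i$ and $S_i(\psi)$ may be empty. Put $N_i=r_ik_i\cdots k_n$. Then $\psi$ has $N_0$ entries, and $N_0\ge N_1\ge\dots\ge N_n$ by \eqref{eq:admissible}. In the list of $\psi$,
\begin{equation}\label{eq:positions}
R_i(\psi)\text{ fills positions }1,\dots,N_{i+1}
\quad\text{and}\quad
S_i(\psi)\text{ fills positions }N_{i+1}+1,\dots,N_i.
\end{equation}

\begin{lemma}\label{lem:system}
Let $X_0,\dots,X_{n-1}$ have the form \eqref{eq:chart}. A tensor $\psi$ equals $\tau(X)$ if and only if
\begin{equation}\label{eq:system}
R_{n-1}(\psi)=X_n\quad\text{and}\quad S_i(\psi)=B_i\,R_i(\psi)\quad\text{for } i=0,\dots,n-1.
\end{equation}
In this case $R_i(\psi)=T_{i+1}$ for all $i<n$.
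\end{lemma}

\begin{proof}
By \eqref{eq:chart}, the list of $T_i$ is the list of $T_{i+1}$ followed by that of $B_iT_{i+1}$. So every $T_i$ is an initial segment of $T_0=\tau(X)$, and this tensor has $R_i=T_{i+1}$ and $S_i=B_iT_{i+1}$. Hence it solves \eqref{eq:system}. There is no other solution: by \eqref{eq:positions}, the system prescribes the first $N_n$ entries of $\psi$ and expresses each later entry in terms of earlier ones.
\end{proof}

In particular, $\tau(X)\neq0$ whenever $X_n\ne0$. Since $\tau$ is linear in $X_n$, it defines a morphism $\tau\colon\mathcal C\to\Vkr$. We consider the two open sets
\begin{align*}
\mathcal W^\circ&=\{X\in\mathcal C : A_1,\dots,A_n\text{ each have independent rows}\}\subseteq\mathcal Z,\\
\mathcal U&=\{\psi\in\Vkr : R_0(\psi),\dots,R_{n-1}(\psi)\text{ each have independent rows}\}\subseteq\Vkr.
\end{align*}
By \eqref{eq:rank}, the set $\mathcal U$ lies in the TT manifold $\Vkr^=$. As in \cite[Section~6]{BFHP}, a \emph{one-to-one parametrization} is one that restricts to a bijection between dense open subsets.

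\begin{theorem}[{cf.\ \cite[Theorem~6.3]{BFHP}}]\label{thm:param}
The sets $\mathcal W^\circ\subseteq\mathcal Z$ and $\mathcal U\subseteq\Vkr$ are dense, and $\tau\colon\mathcal W^\circ\to\mathcal U$ is an isomorphism defined over $\mathbb Q$. Thus decompression is a one-to-one parametrization from $\mathcal Z$ to $\Vkr^=$, and it is birational both on complex and on real points.
\end{theorem}

\begin{proof}
Let $\psi\in\mathcal U$. By \eqref{eq:rank}, the rows of $R_i(\psi)$ are a basis of the row span of $\psi^i$, which contains the rows of $S_i(\psi)$. Hence \eqref{eq:system} has exactly one solution $X$, namely
\begin{equation}\label{eq:inverse}
X_n=R_{n-1}(\psi),\qquad B_i=S_i(\psi)_{J_i}\,\bigl(R_i(\psi)_{J_i}\bigr)^{-1},
\end{equation}
where $J_i$ is any set of $r_{i+1}$ columns on which $R_i(\psi)$ is invertible. Scaling $\psi$ scales $X_n$ and fixes the $B_i$. By Lemma~\ref{lem:system}, the formulas \eqref{eq:inverse} therefore define a regular inverse of $\tau\colon\tau^{-1}(\mathcal U)\to\mathcal U$.

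If $T_{i+1}$ has independent rows, then $T_i$ and $A_i$ have the same left kernel by \eqref{eq:tails}. So $T_n,\dots,T_1$ all have independent rows if and only if $A_n,\dots,A_1$ do. Since $R_i(\tau(X))=T_{i+1}$, this says that $\tau^{-1}(\mathcal U)=\mathcal W^\circ$.

As $\mathcal Z$ and $\Vkr$ are irreducible, both density claims follow once we find a point of $\mathcal W^\circ$. Choose general cores. By \eqref{eq:admissible}, each $A_i$ has independent rows, and for $i<n$ the top square block $G_i$ of $X_i$ is invertible. Replacing $X_i$ by $X_iG_i^{-1}$ gives the form \eqref{eq:chart}. It multiplies each slice on the right by $G_i^{-1}$, so the rows of $A_i$ stay independent.

Finally, $\tau$ and \eqref{eq:inverse} have rational coefficients, so they restrict to mutually inverse rational maps on real points. Real points are Zariski dense in $\mathcal C$, hence in $\mathcal W^\circ$ and in $\mathcal U$.
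\end{proof}

\begin{remark}
The closest earlier argument is the original one. It observes that the matrices produced by the factorization algorithm \cite[Algorithm~1]{BFHP} consist of entries of $\psi$, and uses this to see that $\mathcal U$ is open. What we add is that their positions \eqref{eq:positions} make \eqref{eq:system} triangular, and that this yields the bijection itself. The correctness of the algorithm is a consequence. Its $i$-th step writes the matrix formed by the first $N_i$ entries of $\psi$ as $X_iR_i(\psi)$ and keeps $R_i(\psi)$. So our $\mathcal U$ is the set $\mathcal U$ of \cite{BFHP}, and the output is \eqref{eq:inverse} up to the scaling of $X_n$.

Two older ideas also appear here. The expression \eqref{eq:inverse} for the cores is a case of the cross interpolation formula of Oseledets and Tyrtyshnikov \cite{OT}, with nested row sets; see also \cite{Savostyanov}. Determining a function on words by initial values and linear recurrences between prefixes goes back to Sch\"utzenberger's work on weighted automata \cite{Schutzenberger}; see \cite[Chapter~2]{BR}. Our proof does not rely on these results. Other descriptions of the TT manifold use charts built from minimal subspaces \cite{FHN}, or a recursion over Stiefel manifolds with unitary groups as fibers \cite[Section~3]{RS}.
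\end{remark}

Comparing dimensions in Theorem~\ref{thm:param} recovers a known formula; see \cite{BBM,HRS} and \cite[Corollary~6.5]{BFHP}.

\begin{corollary}
The variety $\Vkr$ is rational of dimension
$\sum_{i=0}^{n-1}r_{i+1}(r_ik_i-r_{i+1})+r_nk_n-1$.
\end{corollary}

\begin{example}\label{ex:322}
Take $\mathbf k=(3,2,2)$ and $\mathbf r=(2,1)$, as in \cite[Example~6.6]{BFHP}. Write $B_0=(a\;\;b)$, $B_1=(c\;\;d\;\;e)^T$ and $X_2=(1\;\;f)$. The list $(p_1,\dots,p_{12})$ of $\psi=\tau(X)$ is
\[
\bigl(\,\underbrace{1,\ f}_{R_1},\ \
\underbrace{c,\ cf,\ d,\ df,\ e,\ ef}_{S_1},\ \
\underbrace{a+bd,\ (a+bd)f,\ ac+be,\ (ac+be)f}_{S_0}\,\bigr),
\]
and $R_0$ consists of its first eight entries. Formula \eqref{eq:inverse} reads
\[
f=\frac{p_2}{p_1},\qquad (c,d,e)=\frac{(p_3,p_5,p_7)}{p_1},\qquad
\begin{pmatrix}a&b\end{pmatrix}=\begin{pmatrix}p_9&p_{11}\end{pmatrix}
\begin{pmatrix}p_1&p_3\\p_5&p_7\end{pmatrix}^{-1}.
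\]
Here $A_1=\left(\begin{smallmatrix}1&c\\d&e\end{smallmatrix}\right)$, so $X\in\mathcal W^\circ$ exactly when $e\ne cd$. If $e=cd$, then $\psi^0$ has rank one, and $\psi$ depends on $a$ and $b$ only through $a+bd$.
\end{example}

\begin{remark}
The proof in \cite{BFHP} asserts a bijection onto $\mathcal U$ from the set $\mathcal W\subseteq\mathcal C$ where only the last core is required to have full rank. By Example~\ref{ex:322}, decompression need not be injective on $\mathcal W$, nor map it into $\Vkr^=$. Replacing $\mathcal W$ by $\mathcal W^\circ$ repairs this and keeps the image $\mathcal U$. No larger subset of $\mathcal C$ maps into $\Vkr^=$. Indeed, the rows of $\psi^i$ lie in the row span of $T_{i+1}=R_i(\psi)$, so $\psi=\tau(X)\in\Vkr^=$ forces $\psi\in\mathcal U$.
\end{remark}

\section{Rayleigh-Ritz Critical Points}\label{sec:RR}

We close with the application that motivates the parametrization. Let $V\subseteq\PP^{N-1}$ be an irreducible variety that does not lie in the quadric $Q=\{\psi^T\psi=0\}$. The \emph{critical points} of $H\in\Sym^2(\C^N)$ are the points of $V_{\rm reg}\setminus Q$ at which the differential of the energy $E_H=\psi^TH\psi/\psi^T\psi$ on $V$ vanishes. The following is the standard dimension count for a critical correspondence, as in \cite[Section~4]{DHOST} and \cite[Theorems~3.1 and~3.3]{BFHP}; see also \cite[Section~2]{SSW}.

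\begin{proposition}\label{prop:RR}
The pairs $(\psi,H)$ with $\psi$ critical for $H$ form a vector bundle $\mathcal E$ over $V_{\rm reg}\setminus Q$, whose total space is irreducible of dimension $\binom{N+1}{2}$. Fix a dense open set $U\subseteq V$. For general $H$, the number of critical points is finite and constant, and all of them lie in $U$.
\end{proposition}

\begin{proof}
Fix $\psi\in V_{\rm reg}\setminus Q$ and a linear form $m$ with $m(\psi)\neq0$. As $\ell$ ranges over the linear forms vanishing at $\psi$, the differentials $d_\psi(\ell/m)$ fill the cotangent space of $V$ at $\psi$. If $H$ is the matrix of the quadratic form $\ell m$, then $d_\psi E_H=\frac{m(\psi)^2}{\psi^T\psi}\,d_\psi(\ell/m)$. Thus $H\mapsto d_\psi E_H$ maps the trivial bundle with fiber $\Sym^2(\C^N)$ onto the cotangent bundle. Its kernel $\mathcal E$ is a vector bundle of rank $\binom{N+1}{2}-\dim V$, which proves the first claim.

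The projection $\mathcal E\to\Sym^2(\C^N)$ is a morphism between irreducible varieties of equal dimension, so its general fibers are finite of constant cardinality. The part of $\mathcal E$ over $V\setminus U$ has smaller dimension, so it misses the general fiber.
\end{proof}

This constant is the \emph{Rayleigh-Ritz degree} of $V$. Now take $V=\Vkr$, which has real points and hence does not lie in $Q$. By Theorem~\ref{thm:param}, the set $\mathcal U$ is smooth and isomorphic to $\mathcal W^\circ$. Proposition~\ref{prop:RR} with $U=\mathcal U$ therefore gives the following.

\begin{corollary}
For general $H$, decompression is a bijection from the critical points of $E_H\circ\tau$ on $\mathcal W^\circ\setminus\tau^{-1}(Q)$ to the critical points of $H$ on $\Vkr$.
\end{corollary}

\end{document}
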